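\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\Rc}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}

\begin{document}
\title[The local curvature estimate by the maximum principle]{A maximum principle proof of the local curvature estimate for the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kotschwar, Munteanu, and Wang proved that a local bound on the Ricci tensor controls the growth of the full curvature tensor along any smooth Ricci flow. We give a short proof of their theorem in which the only analytic tool is the maximum principle. The resulting estimate is stronger: it is linear in the initial curvature and does not degenerate for small times.
\end{abstract}

\maketitle

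\section{Introduction}

Consider a smooth family of metrics $g(t)$ which evolves by the Ricci flow
\begin{equation}\label{eq:rf}
\frac{\partial}{\partial t} g=-2\Rc(g)
\end{equation}
on an $n$-dimensional manifold $M$ without boundary. For closed $M$, Hamilton \cite{Hamilton} showed that the flow continues for as long as $|\Rm|$ stays bounded, and \v{S}e\v{s}um \cite{Sesum} showed that a bound on $|\Rc|$ is enough. B.~Wang \cite{Wang} and X.~Chen and B.~Wang \cite{ChenWang} made this quantitative. They proved, by a compactness argument, that on a complete solution of bounded curvature, $\sup_M|\Rm|$ grows at most exponentially in $\int\sup_M|\Rc|\,dt$.

Kotschwar, Munteanu, and J.~Wang \cite{KMW} later found a purely local estimate, which assumes nothing about completeness, volume, or the curvature outside a given ball. They first derive $L^p$ bounds for $\Rm$ from a differential inequality for a three-term energy. They then pass to a pointwise bound using volume comparison, a local Sobolev inequality, and Moser iteration. Hsu \cite{Hsu} gave a second proof, which keeps the $L^p$ bounds and the Sobolev inequality and substitutes De Giorgi iteration. C.-W.~Chen \cite{CWChen} obtained related estimates by blow-up arguments and harmonic coordinates, under a lower bound on the injectivity radius.

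In this note we prove the theorem of \cite{KMW} directly from the evolution equations, in the following sharper form.

\begin{theorem}\label{Rm}
Let $g(t)$, $0\le t\le T$, be a smooth Ricci flow on $M^n$, and let $x_0\in M$ and $A,K>0$. Assume that $B:=B_{g(0)}(x_0,A/\sqrt K)$ has compact closure and that $|\Rc|\le K$ on $B\times[0,T]$. Put $\Lambda_0:=\sup_B|\Rm|(\cdot,0)$. Then
\begin{equation}\label{eq:main}
|\Rm|(x_0,T)\le 4e^{LKT}\max\left\{\Lambda_0,\,KA^{-2}\right\},
\end{equation}
where $L>0$ depends only on $n$.
\end{theorem}

Theorem 1 of \cite{KMW} has the same hypotheses and bounds $|\Rm|(x_0,T)$ by
\[
ce^{c(KT+A)}\left(1+\left(\frac{\Lambda_0}{K}\right)^{\alpha}+\left(\frac1{KT}+A^{-2}\right)^{\beta}\right)\left(K(1+A^{-2})+\Lambda_0\right)
\]
for some dimensional constants $c,\alpha,\beta>0$. This follows from \eqref{eq:main} with $c=\max\{4,L\}$ and any $\alpha,\beta>0$. Since \eqref{eq:main} has no factor $e^{cA}$, we may also let $A\to\infty$. This gives the curvature bound behind \v{S}e\v{s}um's theorem and its noncompact version in \cite{KMW}.

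\begin{corollary}\label{cor:global}
Let $g(t)$, $0\le t\le T$, be a smooth Ricci flow on $M^n$ with $g(0)$ complete and $|\Rc|\le K$ on $M\times[0,T]$. Then, for $0\le t\le T$,
\[
\sup_M|\Rm|(\cdot,t)\le 4e^{LKt}\sup_M|\Rm|(\cdot,0).
\]
\end{corollary}

Theorem \ref{Rm} rests on the next proposition. It says that, at a point where the curvature is nearly maximal and well above its initial size, $\log|\Rm|$ increases at a rate no greater than a multiple of $K$.

\begin{proposition}\label{Speed}
Let $g(t)$, $0\le t\le s$, be a smooth Ricci flow on $M^n$, and let $y\in M$ and $K>0$. Let $\Omega\subset M$ be a compact set containing $B_{g(t)}(y,1)$ for every $t\in[0,s]$. Assume that
\begin{enumerate}
\item[(a)] $|\Rm|\le4$ and $|\Rc|\le K$ on $\Omega\times[0,s]$;
\item[(b)] $|\Rm|\le\frac14$ on $\Omega\times\{0\}$, and $|\Rm|(y,s)=1$.
\end{enumerate}
Then $\partial_t|\Rm|(y,s)\le c_0K$, where $c_0>0$ depends only on $n$.
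\end{proposition}

The reason is that $\Rc/K$ is bounded and satisfies a heat equation of the same form as $\Rm$. A single Bernstein-type computation therefore bounds two derivatives of both tensors. In particular $|\nabla^2\Rc|\le cK$, and $\nabla^2\Rc$ controls $\partial_t\Rm$. The theorem follows on applying the proposition at a maximum of a weighted norm of $\Rm$. We use no integral estimates, Sobolev inequality, iteration, compactness theorem, or regularity theory. In particular, the $L^p$ estimate of \cite{KMW} is neither used nor reproved.

The individual devices have precedents. Writing $\partial_t\Rm$ in terms of $\nabla^2\Rc$ is also the starting point of \cite{KMW}. The idea of treating the equation for $\Rc$ as linear at the curvature scale, and concluding that $\partial_t\Rm$ is small, appears for flows of bounded scalar curvature in Lemma 6.1 of Bamler and Zhang \cite{BZ}; see also Theorem 3.2 of \cite{Wang}. The derivative computation follows the method of Shi \cite{Shi}. Selecting a point of nearly maximal curvature and then comparing with the initial data by a localized maximum principle is in the spirit of Perelman \cite[\S10]{Perelman} and B.-L.~Chen \cite[\S3]{BLChen}. Our contribution is to combine these, with a suitable weight, into an elementary proof of the full local estimate.

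Section \ref{sec:main} contains the proof of Proposition \ref{Speed}, and Section \ref{sec:rmproof} that of Theorem \ref{Rm}. In Section \ref{sec:blowup} we observe that the second theorem of \cite{KMW}, on the blow-up rate of $\Rc$, follows in a few lines from Corollary \ref{cor:global}.

\section{The main estimate}\label{sec:main}

Throughout this section the hypotheses of Proposition \ref{Speed} are in force. We write $\Box=\partial_t-\Delta$ and take norms and derivatives with respect to $g(t)$. The letter $c$ denotes positive constants which depend only on $n$ (in particular, not on $K$ or $s$), and $V\ast W$ denotes a universal linear combination of contractions of $V\otimes W$.

We use the following standard identities for the Ricci flow; see \cite[\S\S7, 13]{Hamilton} or \cite[Chapters 6, 7]{CK}. The curvature satisfies
\begin{gather}
\Box\Rm=\Rm\ast\Rm,\qquad \Box\Rc=\Rm\ast\Rc,\label{eq:heat}\\
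\partial_t|\Rm|^2=\nabla^2\Rc\ast\Rm+\Rc\ast\Rm\ast\Rm,\label{eq:var}
\end{gather}
the last being the first variation formula for curvature applied to \eqref{eq:rf}. Any smooth time-dependent tensor $W$ satisfies
\begin{align}
\Box\nabla W&=\nabla\Box W+\Rm\ast\nabla W+\nabla\Rm\ast W,\label{eq:comm}\\
\Box|W|^2&=2\langle\Box W,W\rangle-2|\nabla W|^2+\Rc\ast W\ast W.\label{eq:norm}
\end{align}

\begin{lemma}\label{L1}
Let $u_k:=\left(|\nabla^k\Rm|^2+K^{-2}|\nabla^k\Rc|^2\right)^{1/2}$. For $k=0,1,2$,
\begin{equation}\label{eq:uk}
\Box u_k^2\le-2u_{k+1}^2+c\,u_k\sum_{i+j=k}u_iu_j,
\qquad |\nabla u_k^2|\le2u_ku_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:heat}, both $W=\Rm$ and $W=\Rc/K$ satisfy $\Box W=\Rm\ast W$. Hence \eqref{eq:comm} gives $\Box\nabla^kW=\sum_{i+j=k}\nabla^i\Rm\ast\nabla^jW$. For the first inequality, apply \eqref{eq:norm} to $\nabla^kW$ and add the two cases. The second is the Cauchy--Schwarz inequality.
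\end{proof}

We localize with the function
\[
\psi(x,t):=\min\left\{d_{g(t)}(y,x)^2,\,1\right\}.
\]
As it need not be smooth, we use barriers in the manner of Calabi \cite{Calabi}. The next lemma is a form of the Laplacian comparison theorem.

\begin{lemma}\label{L2}
The function $\psi$ is continuous on $M\times[0,s]$. If $\psi(x_1,t_1)<1$, then there is a smooth function $\tilde\psi\ge\psi$, defined near $(x_1,t_1)$, such that
\[
\tilde\psi=\psi,\qquad|\nabla\tilde\psi|\le2,\qquad\Box\tilde\psi\ge-c\qquad\text{at }(x_1,t_1).
\]
\end{lemma}

\begin{proof}
Suppose that $\psi(x_1,t_1)<1$. Since $B_{g(t_1)}(y,1)$ lies in the compact set $\Omega$, there is a minimizing $g(t_1)$-geodesic $\gamma:[0,1]\to\Omega$ from $y$ to $x_1$. Measuring its length in $g(t)$ gives $\psi(x_1,t)\le e^{2K|t-t_1|}\psi(x_1,t_1)$. This inequality holds trivially when $\psi(x_1,t_1)=1$, and continuity follows.

Now use the exponential map and parallel transport of $g(t_1)$. For $x=\exp_{x_1}v$ near $x_1$, let $V$ be the parallel field along $\gamma$ with $V(1)=v$, and set
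\[
\gamma_x(\sigma):=\exp_{\gamma(\sigma)}\left(\sigma V(\sigma)\right),\qquad
\tilde\psi(x,t):=\int_0^1|\dot\gamma_x|^2_{g(t)}\,d\sigma.
\]
As $\gamma_x$ joins $y$ to $x$, we have $\tilde\psi\ge\psi$, with equality at $(x_1,t_1)$. At that point, the first and second variation formulas for energy, together with \eqref{eq:rf}, give
\[
\nabla\tilde\psi=2\dot\gamma(1),\quad
\Delta\tilde\psi=2n-2\int_0^1\sigma^2\Rc(\dot\gamma,\dot\gamma)\,d\sigma,\quad
\partial_t\tilde\psi=-2\int_0^1\Rc(\dot\gamma,\dot\gamma)\,d\sigma.
\]
The bounds follow because $|\dot\gamma|<1$ and $|\Rm|\le4$ along $\gamma$.
\end{proof}

Below, derivatives of $\psi$ at a point where $\psi<1$ always mean those of $\tilde\psi$. Each function $f$ that we maximize is nonincreasing in $\psi$, so a local maximum of $f$ remains one when $\psi$ is replaced by $\tilde\psi$. Moreover, $\psi(x,t)<1$ implies that $x$ is interior to $\Omega$. Thus $\Box f\ge0$ at any local maximum with $\psi<1$ and $t>0$.

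\subsection{Proof of Proposition \ref{Speed}}
We first bound $s$ from below. By \eqref{eq:heat}, \eqref{eq:norm}, and (a), we have $\Box|\Rm|^2\le c$ on $\Omega\times[0,s]$. By Lemma \ref{L2}, there is then $c_1=c_1(n)>0$ such that
\[
H:=|\Rm|^2-16\psi-c_1t
\]
satisfies $\Box H<0$ wherever $\psi<1$. So the maximum of $H$ on $\Omega\times[0,s]$ occurs where $\psi=1$ or where $t=0$. By (a) and (b), it is at most $0$ in the first case and at most $\frac1{16}$ in the second. Since $H(y,s)=1-c_1s$, we obtain
\begin{equation}\label{eq:s}
s\ge\frac{15}{16c_1}.
\end{equation}

Next, define the cut-off function $\phi:=t/s-\psi$ and the compact set
\[
P:=\left\{(x,t)\in\Omega\times[0,s]:\ \phi(x,t)\ge0\right\}.
\]
Where $\phi>0$ we have $t>0$ and $\psi<1$, and, by \eqref{eq:s} and Lemma \ref{L2},
\[
\phi\le1,\qquad|\nabla\phi|\le2,\qquad\Box\phi\le c.
\]
We compute at such points. For $k=1,2$, we have $\Box\phi^{2k}\le2k\phi^{2k-1}\Box\phi$, and so
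\begin{align*}
\Box(\phi^{2k}u_k^2)
&=\phi^{2k}\Box u_k^2+u_k^2\,\Box\phi^{2k}-2\langle\nabla\phi^{2k},\nabla u_k^2\rangle\\
&\le\phi^{2k}\Box u_k^2+c\phi^{2k-1}\left(u_k^2+u_ku_{k+1}\right)\\
&\le\phi^{2k}\left(\Box u_k^2+u_{k+1}^2\right)+c\phi^{2k-2}u_k^2.
\end{align*}
Hypothesis (a) gives $u_0^2\le17$. Using \eqref{eq:uk} and $u_2u_1^2\le u_2^2+u_1^4$, we find
\begin{align}
\Box u_0^2&\le-2u_1^2+c,\label{eq:0}\\
\Box(\phi^2u_1^2)&\le-\phi^2u_2^2+cu_1^2,\label{eq:1}\\
\Box(\phi^4u_2^2)&\le c\phi^2u_2^2+c\phi^4u_1^4.\label{eq:2}
\end{align}

By \eqref{eq:0} and \eqref{eq:1}, if $a=a(n)$ is large, then $F:=\phi^2u_1^2+au_0^2$ satisfies
\begin{equation}\label{eq:F}
\Box F\le-\phi^2u_2^2-u_1^2+c.
\end{equation}
At a maximum of $F$ on $P$, either $\phi=0$, or else $\Box F\ge0$ and hence $u_1^2\le c$. In both cases, $F\le c$ on $P$.

In particular, the last term in \eqref{eq:2} is bounded. By \eqref{eq:2} and \eqref{eq:F}, if $b=b(n)$ is large, then $G:=\phi^4u_2^2+bF$ satisfies
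\[
\Box G\le-\phi^2u_2^2+c.
\]
At a maximum of $G$ on $P$, either $\phi=0$ or $\phi^2u_2^2\le c$. Hence $G\le c$ on $P$.

Since $\phi(y,s)=1$, we conclude that
\[
|\nabla^2\Rc|(y,s)\le Ku_2(y,s)\le cK.
\]
As $|\Rm|=1$ and $|\Rc|\le K$ at $(y,s)$, equation \eqref{eq:var} now gives $\partial_t|\Rm|(y,s)\le c_0K$. \qed

\section{Proof of Theorem \ref{Rm}}\label{sec:rmproof}

We now choose a weight for which any large maximum of the weighted curvature satisfies the hypotheses of Proposition \ref{Speed}.

\begin{proof}[Proof of Theorem \ref{Rm}]
Let $L:=c_0+2$, $r:=A/\sqrt K$, and $\rho:=\max\{\Lambda_0,r^{-2}\}^{-1/2}$. The function
\[
w(x):=\min\left\{\rho,\ r-d_{g(0)}(x_0,x)\right\}
\]
is $1$-Lipschitz for $g(0)$ and positive exactly on $B$. Since $\rho\le r$, we have $w(x_0)=\rho$. So it suffices to show that
\[
\Phi:=e^{-LKt}w^2|\Rm|\le4\quad\text{on }\overline B\times[0,T].
\]

Suppose instead that $\Phi$ attains a maximum greater than $4$ on this compact set, at a point $(y,s)$. Then $y\in B$. Also $s>0$, because $\Phi\le\rho^2\Lambda_0\le1$ at $t=0$. The function $\Phi$ is unchanged by parabolic rescaling when $K$, $\Lambda_0$, and $r$ are rescaled along with the metric. We may therefore assume that $|\Rm|(y,s)=1$. Then $\Phi(y,s)>4$ and $L\ge2$ imply
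\begin{equation}\label{eq:w}
w(y)>2e^{Ks}.
\end{equation}

Let $\Omega:=\{x\in M: d_{g(0)}(y,x)\le w(y)/2\}$. On $\Omega$ we have $w\ge w(y)/2>0$, so $\Omega$ is a compact subset of $B$, and $|\Rc|\le K$ on $\Omega\times[0,s]$. For $x\in\Omega$ and $0\le t\le s$, the inequality $\Phi(x,t)\le\Phi(y,s)$ gives
\[
|\Rm|(x,t)\le\frac{w(y)^2}{w(x)^2}\le4,
\]
while \eqref{eq:w} gives
\[
|\Rm|(x,0)\le\Lambda_0\le\rho^{-2}\le w(y)^{-2}<\tfrac14.
\]
Finally, $g(t)\ge e^{-2Ks}g(0)$ on $\Omega$ for $0\le t\le s$, by \eqref{eq:rf}. A curve which starts at $y$ and leaves $\Omega$ therefore has $g(t)$-length at least $e^{-Ks}w(y)/2>1$. Hence $B_{g(t)}(y,1)\subset\Omega$.

Proposition \ref{Speed} now yields $\partial_t|\Rm|(y,s)\le c_0K$. Since $(y,s)$ is a maximum of $\Phi$ with $s>0$,
\[
0\le\partial_t\log\Phi(y,s)=-LK+\partial_t|\Rm|(y,s)\le(c_0-L)K<0.
\]
This contradiction shows that $\Phi\le4$. Evaluating at $(x_0,T)$ gives \eqref{eq:main}.
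\end{proof}

\section{On the blow-up rate of the Ricci tensor}\label{sec:blowup}

The result below is Theorem 2 of \cite{KMW}, where it requires a further Moser iteration. For closed manifolds it goes back to \cite{Wang, ChenWang}. Because Corollary \ref{cor:global} is linear in the initial curvature, we can instead apply it on successive time intervals, much as in \cite{Wang}.

\begin{theorem}\label{Blowup}
There is $\varepsilon=\varepsilon(n)>0$ with the following property. Let $g(t)$, $0\le t<T<\infty$, be a smooth Ricci flow on $M^n$ whose time slices are complete and of bounded curvature. If the flow does not extend beyond $T$, then
\[
\limsup_{t\nearrow T}\,(T-t)\sup_M|\Rc|(\cdot,t)\ge\varepsilon.
\]
\end{theorem}

\begin{proof}
Let $\varepsilon:=(\log2)/(15L)$ and $\Lambda(t):=\sup_M|\Rm|(\cdot,t)$. If the conclusion fails, then $|\Rc|\le\varepsilon/(T-t)$ on $M\times[t_0,T)$ for some $t_0<T$. Put $t_i:=T-16^{-i}(T-t_0)$. On $[t_i,t_{i+1}]$, apply Corollary \ref{cor:global} with $K=\varepsilon/(T-t_{i+1})$. Since $K(t_{i+1}-t_i)=15\varepsilon$, we get
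\[
\Lambda(t)\le4e^{15L\varepsilon}\Lambda(t_i)=8\Lambda(t_i)\qquad\text{for }t_i\le t\le t_{i+1}.
\]
Thus the curvature is bounded on compact subintervals of $[t_0,T)$, and
\[
(T-t_i)\Lambda(t_i)\le2^{-i}(T-t_0)\Lambda(t_0)\to0.
\]
However, a complete solution which has bounded curvature on compact time intervals and does not extend beyond $T$ satisfies $(T-t)\Lambda(t)\ge\frac18$; see \cite[Lemma 8.7]{CLN}. This is a contradiction.
\end{proof}

\end{document}
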